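\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Vertex cover algebras of unimodular hypergraphs]{A direct proof of the Herzog--Hibi--Trung theorem on unimodular hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herzog, Hibi and Trung showed that all weighted vertex cover algebras of a hypergraph are standard graded if and only if the hypergraph is unimodular. We give a one-page proof from the definitions. If the hypergraph is not unimodular, take a largest square submatrix of its incidence matrix whose determinant is not $0$ or $\pm1$. A kernel vector of this submatrix modulo a prime is a cover that does not split. The same submatrix gives a stronger result: there is a weight for which the $k$-th symbolic and ordinary powers of the cover ideal differ for every $k\ge2$.
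\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a hypergraph on $V=\{1,\dots,n\}$, that is, a family of subsets of $V$, called edges, none of which contains another. Its incidence matrix $M$ has a row for each edge and a column for each vertex. The hypergraph is \emph{unimodular} if $M$ is totally unimodular, meaning that every square submatrix has determinant $0$ or $\pm1$. For $y\in\RR^n$ and $F\subseteq V$ put $y(F)=\sum_{v\in F}y_v$.

A \emph{weight} $w$ assigns a positive integer $w_F$ to each edge $F$. For $k\in\NN=\{0,1,2,\dots\}$, a \emph{$k$-cover} is a vector $c\in\NN^n$ with $c(F)\ge kw_F$ for all $F\in\Delta$. Let $R=K[x_1,\dots,x_n]$, where $K$ is a field. The \emph{vertex cover algebra} is
\[
A(\Delta,w)=\bigoplus_{k\ge0}A_k\subseteq R[t],\qquad
A_k=\operatorname{span}_K\{x^ct^k : c\text{ is a $k$-cover}\}.
\]
It is \emph{standard graded} if it is generated by $A_1$ over $A_0=R$.

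\begin{theorem}[Herzog, Hibi and Trung {\cite[Theorem 1.1]{HHT}}]\label{main}
The algebra $A(\Delta,w)$ is standard graded for every weight $w$ if and only if $\Delta$ is unimodular.
\end{theorem}

\subsection*{Previous work}
The case of graphs was proved in \cite[Theorems 5.1 and 5.4]{HHT07}. The only earlier proof of the full theorem that I know is the one in \cite{HHT}, which is still the source cited in recent work such as \cite{HV}.

That proof obtains the ``if'' direction from a theorem of Baum and Trotter \cite{BT}, which rests on the Hoffman--Kruskal theorem \cite{HK}; see \cite[Chapter 19]{S}. The Baum--Trotter theorem says that an integer matrix $C$ is totally unimodular if and only if, for every integer vector $b$ and every $k\ge1$, each integer solution of $y\ge0$, $Cy\le kb$ is a sum of $k$ integer solutions of $y\ge0$, $Cy\le b$.

The ``only if'' direction does not follow from this, because weights must be positive, and it is the main work of \cite{HHT}. The authors develop versions for positive right-hand sides of three theorems in turn: those of Veinott--Dantzig \cite{VD}, Hoffman--Kruskal and Baum--Trotter.

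\subsection*{What is new}
We replace this chain of three theorems by a direct construction of a weight and a cover that does not split. It rests on two observations.
\begin{enumerate}
\item The columns of a \emph{largest} square submatrix $B$ with $|\det B|\ge2$ meet every edge. This makes the weights positive.
\item A nonzero kernel vector of $B$ modulo a prime, lifted to the integers, is the required cover.
\end{enumerate}
The ``if'' direction is also proved in full. There we merge the arguments of Baum--Trotter and Hoffman--Kruskal into one step, and claim no new idea. The whole proof is in Section~\ref{proof}. It uses only elementary linear algebra and the fact that a nonempty compact set contains a vector of largest length.

Section~\ref{compare} compares the two proofs. Section~\ref{strong} proves a stronger converse, which is new to my knowledge and is not needed for Theorem~\ref{main}.

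\section{Proof of Theorem \ref{main}}\label{proof}

If $\emptyset$ is an edge, it is the only edge. Then $M=0$ and $A(\Delta,w)=R$, and the theorem holds. So assume that all edges are nonempty. Write $M[E,S]$ for the submatrix with rows $E\subseteq\Delta$ and columns $S\subseteq V$, and $y_S$ for the restriction of a vector $y$ to $S$.

Say that a $k$-cover \emph{splits} if it is the sum of a $1$-cover and a $(k-1)$-cover. The algebra is standard graded if and only if $A_k=A_1A_{k-1}$ for all $k\ge2$. Comparing monomials, this says that every $k$-cover with $k\ge2$ splits.

\subsection*{Only if}
Suppose that $\Delta$ is not unimodular. Let $B=M[E,S]$ be a square submatrix of largest order with $|\det B|\ge2$. Then
\begin{equation}\label{meets}
S\text{ meets every edge.}
\end{equation}
Indeed, an edge $F$ disjoint from $S$ is not in $E$, since $B$ has no zero row. Adjoining the row $F$ and any column $v\in F$ would give the larger submatrix $\left(\begin{smallmatrix}B&*\\0&1\end{smallmatrix}\right)$ with the same determinant.

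Let $p$ be a prime dividing $\det B$. Since $B$ is singular modulo $p$, there is $c\in\ZZ^n$, zero outside $S$, with
\[
c\not\equiv0\pmod p,\qquad c(F)\equiv0\pmod p\quad\text{for all }F\in E.
\]
Choose its entries so that $p\le c_v<2p$ for $v\in S$, and put
\[
w_F=\lfloor c(F)/p\rfloor\qquad(F\in\Delta).
\]
By \eqref{meets}, every $w_F$ is positive. So $w$ is a weight, and $c$ is a $p$-cover with $c(F)=pw_F$ for $F\in E$.

Suppose that $c=a+b$, where $a$ is a $1$-cover and $b$ is a $(p-1)$-cover. Then $a$ is zero outside $S$. For $F\in E$, the inequalities $a(F)\ge w_F$ and $b(F)\ge(p-1)w_F$ add up to an equality, so $a(F)=w_F$. Hence $B(c-pa)_S=0$. As $\det B\ne0$, we get $c=pa$, contradicting $c\not\equiv0\pmod p$. Thus $c$ does not split.

\subsection*{If}
Let $\Delta$ be unimodular, let $w$ be a weight, and let $c$ be a $k$-cover with $k\ge2$. The set $X$ of all $y\in\RR^n$ with
\[
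0\le y_v\le c_v\quad(v\in V),\qquad
w_F\le y(F)\le c(F)-(k-1)w_F\quad(F\in\Delta)
\]
is compact and contains $c/k$. Let $a\in X$ have largest Euclidean length. It suffices to show that $a$ is integral, for then $c=a+(c-a)$ is a splitting.

Suppose that $S=\{v:a_v\notin\ZZ\}$ is nonempty, and put $E=\{F\in\Delta:a(F)\in\ZZ\}$. The columns of $M[E,S]$ are linearly independent. Otherwise some $z\ne0$, zero outside $S$, has $z(F)=0$ for all $F\in E$. Moving $a$ along $z$ changes only those $a_v$ and $a(F)$ that are not integers, and these lie strictly between their integer bounds. So $a\pm\varepsilon z\in X$ for small $\varepsilon>0$, and one of these two vectors is longer than $a$.

Hence there is a nonsingular square submatrix $B=M[E',S]$ with $E'\subseteq E$. The entries of $Ba_S$ are the integers $a(F)-a(F\setminus S)$ for $F\in E'$. Since $\det B=\pm1$, Cramer's rule shows that $a_S$ is integral, a contradiction. \qed

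\section{Comparison with the earlier proof}\label{compare}

The proof of the ``only if'' direction in \cite{HHT} has four stages.
\begin{enumerate}
\item The decomposition of covers shows that the polyhedra $\{y\ge0:My\ge w\}$ have integral vertices.
\item Slack variables turn these into polyhedra in equality form.
\item A modified Veinott--Dantzig theorem shows that the maximal minors of the augmented matrix are $0$ or $\pm1$.
\item These maximal minors are identified with the minors of $M$.
\end{enumerate}
Our argument for this direction needs no polyhedra, slack variables, augmented matrix or inverse matrix. It does share with \cite{HK,VD} the idea that a bad minor should produce a fractional point, which here is $c/p$. It also gives more information: the weight it constructs satisfies $w_F<2|F|$, so only these finitely many weights need to be considered in Theorem~\ref{main}.

Observation \eqref{meets} also supplies a step that is missing from the arXiv version of \cite{HHT}, the only version I have consulted. The proof of Corollary 3.2 there replaces $My\ge w$ by the system $(\mathrm{Id},M)b=w$, $b\ge0$. That system describes $My\le w$. The correct matrix is $(-\mathrm{Id},M)$, and the modified Veinott--Dantzig theorem does not apply to it, because that theorem assumes nonnegative entries. The underlying difficulty is that the columns of an arbitrary bad submatrix can miss an edge, as happens for a triangle together with a disjoint edge. A vector supported on those columns then forces the weight of that edge to be $0$. Choosing the submatrix largest removes the difficulty.

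\section{One weight for all powers}\label{strong}

Let $P_F=(x_v:v\in F)$ and $I_w=\bigcap_{F\in\Delta}P_F^{w_F}$. The symbolic power $I_w^{(k)}=\bigcap_{F\in\Delta}P_F^{kw_F}$ is spanned by the monomials $x^c$ with $c$ a $k$-cover. The ordinary power $I_w^k$ is spanned by those with $c$ a sum of $k$ $1$-covers. For a hypergraph that is not unimodular, Theorem~\ref{main} gives $I_w^{(k)}\ne I_w^k$ for some $w$ and some $k$. The same submatrix gives more.

\begin{theorem}\label{all}
Suppose that $\Delta$ is not unimodular, and let $N$ be a positive integer. There is a weight $w$, with $w_F\ge N$ for all $F$, such that $I_w^{(k)}\ne I_w^k$ for every $k\ge2$.
\end{theorem}

\begin{proof}
Take a square submatrix $B=M[E,S]$ of largest order with $|\det B|\ge2$, so that \eqref{meets} holds. Since $\det B^{-1}\notin\ZZ$, some column $B^{-1}e_G$ of $B^{-1}$, with $G\in E$, is not integral. Let $d\ge2$ be the least common denominator of its entries. Let $z\in\ZZ^n$ equal $dB^{-1}e_G$ on $S$ and zero elsewhere. Then $z(G)=d$, and $z(F)=0$ for $F\in E\setminus\{G\}$.

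Put $h=\sum_v|z_v|$, so that $h\ge d$. Let $u$ equal $N+h$ on $S$ and zero elsewhere. By \eqref{meets}, $u(F)\ge N+h$ for every edge $F$. Hence all the numbers
\[
w_F=\begin{cases}
u(F)&\text{if }F\in E\setminus\{G\},\\
u(G)-d+1&\text{if }F=G,\\
N&\text{if }F\notin E
\end{cases}
\]
are at least $N$.

Fix $k\ge2$ and put $c=ku-z\in\NN^n$. Since $d\le k(d-1)$, we have
\begin{align*}
c(F)&=kw_F &&(F\in E\setminus\{G\}),\\
c(G)&=ku(G)-d\ge kw_G,\\
c(F)&\ge k(N+h)-h\ge kw_F &&(F\notin E).
\end{align*}
So $c$ is a $k$-cover.

Suppose that $c$ is a sum of $k$ $1$-covers. As $c(G)<ku(G)$, one summand $a$ has $a(G)<u(G)$. Since $a(G)\ge w_G$, the integer $r=u(G)-a(G)$ satisfies $0<r<d$. The vector $a$ is zero outside $S$. For $F\in E\setminus\{G\}$, the equality $c(F)=kw_F$ forces $a(F)=w_F=u(F)$. Therefore $B(u-a)_S=re_G$, and so $rB^{-1}e_G$ is integral. This contradicts the minimality of $d$.
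\end{proof}

Theorems \ref{main} and \ref{all} together show that any single power detects unimodularity.

\begin{corollary}
Fix integers $k\ge2$ and $N\ge1$. Then $\Delta$ is unimodular if and only if $I_w^{(k)}=I_w^k$ for every weight $w$ with all $w_F\ge N$.
\end{corollary}

This contains \cite[Theorem 4.2]{HHT}, which assumes equality for all large weights and \emph{all} $k$. For graphs and the constant weight $1$, it is known that $I_w^{(2)}=I_w^2$ characterizes bipartiteness \cite[Proposition 6.2]{MPV}. Related characterizations of total unimodularity, by decompositions subject to both upper and lower bounds, are due to Ghouila-Houri \cite{GH} and de Werra \cite{dW}.

\end{document}
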